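\documentclass[onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{An exact Kramers turnover law for the thermal conductance of anharmonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heat flow through a lattice is suppressed when the friction $\gamma$ that couples it to its reservoirs is either weak or strong. This analog of Kramers' turnover has been derived for harmonic lattices and seen in simulations of anharmonic ones. Here, we prove it for anharmonicity and disorder of any strength. The linear-response conductance is a positive superposition of the curves $\gamma/(\gamma^2+\lambda^2)$, with weights that do not depend on $\gamma$. It behaves as $a\gamma$ and $b/\gamma$ at the two extremes, with $a$ and $b$ finite and nonzero, and its scaling exponent with length is the same at every friction. For chains, one closed formula bounds the whole crossover and gives a counterpart of the transition state theory rate. For lattices of Fermi-Pasta-Ulam type, we also prove upper and lower bounds of matching order at arbitrary temperature difference. The intermediate regime is not universal: it can contain any number of maxima, and disorder can prevent a plateau from widening.
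\end{abstract}

\maketitle

The thermal conductance of a small structure depends on its contacts as well as on its interior. In a simulation, the contacts are usually Langevin thermostats whose friction is chosen freely. One thus needs to know how much this choice can change the answer, especially for nonlinear lattices, where there is no exact solution to compare with~\cite{LLP,LLP26}.

Velizhanin, Sahu, Chien, Dubi and Zwolak~\cite{V} showed that the conductance of a harmonic chain rises as $\gamma$, passes through a plateau, and falls as $1/\gamma$, like the reaction rate in Kramers' theory. Their analysis builds on the Casher-Lebowitz formula~\cite{CL}. From simulations of a disordered chain and of the Peyrard-Bishop-Dauxois (PBD) model of DNA, they suggested that the crossover is universal. Later exact results cover dimerized harmonic lattices~\cite{C17,C18} and noninteracting electrons~\cite{Gruss}, and all rely on linear equations of motion. For nonlinear lattices, the existence of a steady state and the positivity of its heat current are known at fixed friction under suitable conditions~\cite{EPR,RBT,CEHR}, and recent quantitative estimates of that state assume weak anharmonicity~\cite{Lu}. Entropy production also bounds currents from above~\cite{SST,DS}. To our knowledge, none of this work gives a lower bound of the correct order in $\gamma$ for an anharmonic lattice, so the turnover itself has remained unproved.

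In this work, we find the exact form of the dependence on $\gamma$ in linear response, bound the intermediate regime by a static average, and establish the turnover far from equilibrium. No expansion in the anharmonicity is used. The proofs are given in the Methods.

\section*{Results}

We consider $N$ classical coordinates with the Hamiltonian
\begin{equation}
H=\sum_{n=1}^N\frac{p_n^2}{2m_n}+U(x),
\end{equation}
where $U\ge1$ is smooth and tends to infinity with $|x|$. We set $k_B=1$ and write $v_n=p_n/m_n$, $U_n=\partial_{x_n}U$ and $U_{nl}=\partial_{x_n}\partial_{x_l}U$. Two disjoint, nonempty sets of sites, $L$ and $R$, form the extended reservoirs. Each site of $B=L\cup R$ feels a friction force $-\gamma v_n$ and an independent white noise at temperature $T_n=T_L$ or $T_R$. The other sites form the free lattice $F$. The generator of the dynamics is
\begin{equation}
\cL=A+\gamma S,\qquad
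A=\sum_n(v_n\partial_{x_n}-U_n\partial_{p_n}),\qquad
S=\sum_{n\in B}(T_n\partial_{p_n}^2-v_n\partial_{p_n}).
\end{equation}
Let $\alpha_L=\sum_{n\in L}1/m_n$, and likewise $\alpha_R$. Energy balance gives the steady heat current as
\begin{equation}
J=\av{j}=\gamma\Big(\alpha_LT_L-\sum_{n\in L}\av{v_n^2}\Big)
=\gamma\Big(\sum_{n\in R}\av{v_n^2}-\alpha_RT_R\Big),
\qquad j=\sum_{n\in L}v_nU_n .
\label{eq:J}
\end{equation}
The linear-response conductance at temperature $T$ is defined by the Green-Kubo formula for an open system (cf.\ Ref.~\cite{KDN}),
\begin{equation}
\sigma(\gamma)=\lim_{\epsilon\to0^+}\frac1{T^2}\int_0^\infty dt\,e^{-\epsilon t}\av{j(t)j(0)},
\label{eq:GK}
\end{equation}
evaluated in the Gibbs state with $T_L=T_R=T$. We assume that this state is normalizable and that $U$ and the $U_n$ are square integrable in it.

Some condition must exclude a lattice that is cut in two. We use H\"ormander's condition for the left reservoir:

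\smallskip\noindent
(C1) The vector fields $A$ and $\partial_{p_n}$, $n\in L$, together with their iterated commutators, span all directions in phase space.
\smallskip

The main example is a chain with fixed ends, $x_0=x_{N+1}=0$, and $N_r<N/2$ reservoir sites at each end,
\begin{equation}
U=\sum_{n=1}^NV_n(x_n)+\sum_{n=0}^NW_n(x_n,x_{n+1}).
\label{eq:chain}
\end{equation}
For chains we take each term and its first derivatives to be square integrable. Since $[\partial_{p_n},A]=\partial_{x_n}/m_n$ and $[\partial_{x_n},A]=-\sum_lU_{nl}\partial_{p_l}$, induction on $n$ gives (C1) wherever all $U_{n,n+1}\ne0$. For analytic potentials this is so almost everywhere, provided no $U_{n,n+1}$ vanishes identically. The Fermi-Pasta-Ulam (FPU), $\phi^4$, Toda and PBD chains are all included, with or without disorder. The same induction, layer by layer, applies to nearest-neighbor hypercubic slabs with reservoirs on opposite faces.

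{\bf Turnover law.} Our first result determines the form of the entire crossover.

\smallskip\noindent
{\em Theorem 1. Let (C1) hold almost everywhere. Then the limit in Eq.~(\ref{eq:GK}) exists, and there is a nonzero positive measure $\nu$ on $(0,\infty)$, independent of $\gamma$, such that}
\begin{equation}
\sigma(\gamma)=\int\frac{\gamma}{\gamma^2+\lambda^2}\,d\nu(\lambda)
\qquad\text{for all }\gamma>0 .
\label{eq:law}
\end{equation}
{\em This measure obeys}
\begin{equation}
a\equiv\int\frac{d\nu}{\lambda^2}\le a_0\equiv\frac{\alpha_L\alpha_R}{\alpha_L+\alpha_R},
\qquad
b\equiv\int d\nu\le b_0\equiv\frac1T\sum_{n\in L}\av{U_n^2}.
\label{eq:ab}
\end{equation}

Representations of this type originate in the theories of composites and of turbulent diffusion~\cite{GP,AM}. Pavliotis~\cite{P} obtained one for Green-Kubo diffusion coefficients, assuming that $(-S)^{-1}A$ is bounded. That assumption fails here, since $S$ annihilates every function of the positions and the free momenta. Moreover, the representation alone does not imply a turnover. For example, the diffusion coefficient of a Langevin particle in a periodic potential is of order $1/\gamma$ at both extremes~\cite{HP}. The turnover follows from the additional facts $\nu\ne0$ and $a<\infty$.

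{\bf Small and large $\gamma$ regimes.} By Eq.~(\ref{eq:law}), $\sigma/\gamma$ is strictly decreasing and $\gamma\sigma$ is strictly increasing. Monotone convergence gives
\begin{equation}
\lim_{\gamma\to0}\frac{\sigma}{\gamma}=a\in(0,\infty),\qquad
\lim_{\gamma\to\infty}\gamma\sigma=b\in(0,\infty).
\end{equation}
These are regimes (1) and (3) of Ref.~\cite{V}. They require no assumption about the ergodicity of the isolated lattice. Jensen's inequality for the probability measure $d\nu/(a\lambda^2)$, applied to the concave function $z\mapsto z/(\gamma^2+z)$ of $z=\lambda^2$, further shows that the two limiting resistances at least add,
\begin{equation}
\frac1\sigma\ge\frac1{a\gamma}+\frac\gamma b .
\end{equation}
The two monotonicities also give, for $\gamma_1<\gamma_2$,
\begin{equation}
\frac{\gamma_1}{\gamma_2}<\frac{\sigma(\gamma_2)}{\sigma(\gamma_1)}<\frac{\gamma_2}{\gamma_1}.
\label{eq:ratio}
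\end{equation}
No property of the lattice appears in Eq.~(\ref{eq:ratio}). Thus, if $\sigma$ is of order $N^{-\beta}$ as $N\to\infty$ at one fixed friction, it is of that order at every fixed friction.

{\bf Intermediate regime.} The transition state theory rate bounds Kramers' rate from above. For a uniform harmonic chain, this role is played by $\Omega/2\pi$, where $\Omega$ is the phonon bandwidth~\cite{V}. An anharmonic chain has no phonon band, but a static stiffness can take its place. For $n\in B$, let $\mathcal F_n$ be the force on site $n$ from the bond that leads toward the free lattice. Define
\begin{equation}
K_*=\frac1T\max_{n\in B}\big\langle{\rm Var}(\mathcal F_n\,|\,x_n)\big\rangle,
\qquad m_*=\min_{n\in B}m_n,
\end{equation}
where the variance is taken in the Gibbs state with $x_n$ held fixed.

\smallskip\noindent
{\em Theorem 2. For every chain of the form (\ref{eq:chain}) covered by Theorem 1,}
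\begin{equation}
\sigma(\gamma)\le\frac12\sqrt{\frac{K_*}{m_*}}\;
\frac{\sinh(2N_r\eta)}{\cosh[(2N_r+1)\eta]},
\qquad \sinh\eta=\frac{\gamma}{2\sqrt{m_*K_*}} .
\label{eq:ladder}
\end{equation}

The right side behaves as $N_r\gamma/2m_*$ at small $\gamma$ and as $K_*/2\gamma$ at large $\gamma$. It never exceeds $\frac12\sqrt{K_*/m_*}$, and it has a plateau at that height when $N_r\gg1$.

To test the bound, take the uniform harmonic chain with mass $m$, coupling $K$ and on-site stiffness $D$. Integrating out the sites one at a time gives $K_*=Kz$ as $N\to\infty$, where $z\le1$ solves $z+1/z=2+D/K$. Equivalently, $K_*=m\Omega^2/4$. Both asymptotes of Eq.~(\ref{eq:ladder}) then equal the exact ones in Ref.~\cite{V}, so neither constant can be improved. The plateau of the bound is $\Omega/4$, which exceeds the exact value by the factor $\pi/2$ for every $D/K$.

{\bf Finite temperature difference.} Beyond linear response, the steady state is unknown, and its energy might diverge as the reservoirs become ineffective. We exclude this under a growth condition of the kind used in Refs.~\cite{RBT,CEHR}:

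\smallskip\noindent
(C2) For some $k\ge2$, $|U_{nl}|\le C(1+|x|)^{k-2}$, and $U^\xi(x)=\xi^{-k}U(\xi x)$ converges in $C^1$ on compact sets, as $\xi\to\infty$, to a function $U^\infty$ that is positive for $x\ne0$. The only Hamiltonian trajectory in the potential $U^\infty$ along which all sites of $B$ remain at rest is $x=p=0$.
\smallskip

By a steady state we mean an invariant probability measure in which all moments of $H$ are finite.

\smallskip\noindent
{\em Theorem 3. Let (C1) hold everywhere, assume (C2), and fix $0<T_-<T_+$. There are constants $c,C>0$ with the following property. For all $\gamma>0$ and $T_-\le T_R<T_L\le T_+$, a steady state exists, and every steady state obeys}
\begin{equation}
c\,\min(\gamma,1/\gamma)\le\frac{J}{T_L-T_R}\le\min(a_0\gamma,\,C/\gamma).
\label{eq:finite}
\end{equation}
{\em At fixed $\gamma$ and $T_R=T$, the ratio $J/(T_L-T_R)$ tends to $\sigma(\gamma)$ as $T_L\to T$.}
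\smallskip

The hypotheses hold for FPU chains with arbitrary masses. More generally, let each $W_n$ be a polynomial in $x_n-x_{n+1}$ of the same even degree $k$, with positive leading coefficient. Let each $V_n$ be a polynomial of degree at most $k$ that is bounded below. Commuting $A$ with $\partial_{x_n}$ a total of $k-1$ times produces $\partial_{p_{n+1}}$ with a constant nonzero coefficient, so (C1) holds everywhere. For (C2), suppose sites $1,\dots,n$ remain at rest in the potential $U^\infty$. Force balance on site $n$ makes $(x_n-x_{n+1})^{k-1}$ constant, so site $n+1$ is also at rest. The whole chain therefore sits at a critical point of $U^\infty$, which by homogeneity is $x=0$.

{\bf Multiple maxima and disorder.} Equation~(\ref{eq:law}) allows curves with more than three regimes, and these do occur. Two sites of mass $m$ and on-site stiffness $D$, joined by a spring $K$ and attached to opposite reservoirs, have
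\begin{equation}
\sigma=\frac{w\gamma}{\gamma^2+2mw},\qquad w=\frac{K^2}{2(D+K)}.
\label{eq:dimer}
\end{equation}
Here $\nu$ is a single atom whose weight and position can be chosen freely. Pairs placed in parallel thus realize every finitely supported $\nu$, so Eq.~(\ref{eq:law}) cannot be narrowed for general lattices. In particular, widely separated atoms with equal peak heights give any desired number of maxima.

Nor does the plateau always widen with $N_r$. Consider a harmonic chain with uniform $m$ and $K$ and independent on-site stiffnesses $D_n\ge0$, drawn at every site from a bounded density of compact support. We show in the Methods that the disorder average obeys
\begin{equation}
\overline{\sigma}\le\min\big(C'\gamma\,e^{-c'(N-2N_r)},\;K/2\gamma\big),
\label{eq:dis}
\end{equation}
with $c',C'>0$ independent of $N$, $N_r$ and $\gamma$. The frictions at which $\overline\sigma$ exceeds a given positive level therefore stay in a fixed compact subset of $(0,\infty)$ as $N_r\to\infty$. In the uniform chain, by contrast, the plateau extends to $\gamma=0$ in that limit~\cite{V}.

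\section*{Discussion}

The two outer regimes of the crossover proposed in Ref.~\cite{V} are universal, while the region between them depends on the lattice through the measure $\nu$. For simulations in linear response, Eq.~(\ref{eq:ratio}) shows that the friction can change prefactors and exponents fitted over a finite range, but cannot change an asymptotic exponent. This agrees with the numerical finding that the thermostat strength matters little for long FPU chains~\cite{LLP26}.

The results have three limits. The constants in Eq.~(\ref{eq:finite}) depend on the lattice, including its length, so we do not decide whether Fourier's law holds. Theorem 2 bounds the intermediate regime from above and does not prove that an anharmonic chain has a flat plateau. Finally, the PBD and $\phi^4$ chains violate (C2), so for them our statements concern the Green-Kubo conductance.

\section*{Methods}

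Below, $\nabla$ is the gradient in the momenta of $B$ only, and $C$ denotes constants that may change from line to line. Let $\Theta=\sum_{n\in L}p_n^2/2m_n$, so that $A\Theta=-j$. We use cutoffs $\chi_E=\chi(H/E)$, where $0\le\chi\le1$ is smooth, equals one on $[0,1]$, and vanishes beyond $2$. They satisfy $A\chi_E=0$ and $|\nabla\chi_E|^2\le C/E$, while $S\chi_E$ is uniformly bounded and tends to zero pointwise as $E\to\infty$.

In equilibrium we rescale lengths so that $T=1$. The Gibbs density is $\mu$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. Then $A$ is antisymmetric, $-\av{fSg}=\av{\nabla f\cdot\nabla g}$, and $\av{v_nf}=\av{\partial_{p_n}f}$.

{\bf Commutators.} The set on which (C1) holds is open. Let $O$ be a ball whose closure lies in it. An iterated commutator is a sum of products, each ending in $A$ or in some $\partial_{p_n}$ with $n\in L$. By a partition of unity, every coordinate derivative $\partial$ can therefore be written on $O$ as
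\begin{equation}
\partial=P_0A+\sum_{n\in L}P_n\partial_{p_n},
\label{eq:bracket}
\end{equation}
where the $P$'s are differential operators with smooth coefficients, independent of $\gamma$ and of the temperatures. Hence, if $Af$ and $\nabla f$ are bounded as distributions on $O$ for some family of $f$, all first derivatives are bounded. The family is then itself bounded after a constant is subtracted from each member.

We also use H\"ormander's theorem~\cite{H}, which applies on $O$ to $\cL$ and its adjoints. It states that solutions with smooth right sides are smooth. By its a priori estimate, a family that is bounded as distributions, with $\cL f$ bounded in $L^2_{\rm loc}$, is bounded in $L^2_{\rm loc}$.

{\bf The resolvent.} We first show that $(\epsilon-\gamma S\mp A)C_c^\infty$ is dense in $L^2(\mu)$ for $\epsilon>0$. If $w$ is orthogonal to this set, then $Pw=0$ as a distribution, with $P=\epsilon-\gamma S\pm A$. The second-order part of $P$ has constant coefficients, so by Friedrichs' lemma the mollifications $w_\delta$ satisfy $Pw_\delta\to0$ in $L^2_{\rm loc}$. Integration by parts gives
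\[
\av{\chi_E^2w_\delta Pw_\delta}=\epsilon\|\chi_Ew_\delta\|^2+\gamma\|\nabla(\chi_Ew_\delta)\|^2-\gamma\|w_\delta\nabla\chi_E\|^2 .
\]
Thus $\epsilon\|\chi_Ew\|^2\le C\gamma\|w\|^2/E$, and $E\to\infty$ gives $w=0$.

It follows that $C_c^\infty$ is a core for $\cL$, which justifies the integrations by parts below. Put $u_\epsilon=(\epsilon-\cL)^{-1}j$. The integral in Eq.~(\ref{eq:GK}) equals
\begin{equation}
\sigma_\epsilon=\av{ju_\epsilon}=\sum_{n\in L}\av{U_n\partial_{p_n}u_\epsilon}
=\epsilon\|u_\epsilon\|^2+\gamma\|\nabla u_\epsilon\|^2\le\frac{b_0}\gamma .
\label{eq:energy}
\end{equation}
The last step uses $\sigma_\epsilon^2\le b_0\|\nabla u_\epsilon\|^2\le b_0\sigma_\epsilon/\gamma$. In particular, $\|\epsilon u_\epsilon\|=O(\sqrt\epsilon)$.

{\bf Existence and positivity of $\sigma$.} By Eq.~(\ref{eq:energy}), $\nabla u_\epsilon$ and $\cL u_\epsilon$ are bounded in $L^2(\mu)$ as $\epsilon\to0$. Hence $Au_\epsilon=\cL u_\epsilon-\gamma Su_\epsilon$ is bounded as a distribution. On each ball $O$ there are therefore constants $c_\epsilon$ such that $u_\epsilon-c_\epsilon$ is bounded in $L^2_{\rm loc}(O)$. Let $w=(u_\epsilon-c_\epsilon)-(u_{\epsilon'}-c_{\epsilon'})$. Pairing $-\cL w$ with $\arctan w$ gives
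\begin{equation}
\gamma\Big\langle\frac{|\nabla w|^2}{1+w^2}\Big\rangle\le\frac\pi2\|\cL w\| .
\label{eq:arctan}
\end{equation}
The right side vanishes as $\epsilon,\epsilon'\to0$, because $\cL w=\epsilon u_\epsilon-\epsilon'u_{\epsilon'}$. By the Cauchy-Schwarz inequality, $\nabla w\to0$ in $L^1_{\rm loc}(O)$. The balls cover a set of full measure and $\|\nabla w\|$ is bounded, so $\nabla w\to0$ weakly in $L^2(\mu)$. Equation~(\ref{eq:energy}) then shows that $\sigma_\epsilon-\sigma_{\epsilon'}\to0$, so the limit $\sigma$ exists.

Suppose that $\sigma=0$. Then $\nabla u_\epsilon\to0$ in $L^2(\mu)$, and so $Au_\epsilon\to-j$ as a distribution. The functions $f_\epsilon=\Theta-H-u_\epsilon$ satisfy $Af_\epsilon\to0$ and $\partial_{p_n}f_\epsilon\to0$ for $n\in L$. By Eq.~(\ref{eq:bracket}), all their derivatives tend to zero on $O$. But $\partial_{p_n}f_\epsilon\to-v_n\ne0$ for $n\in R$. This contradiction proves $\sigma>0$.

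{\bf Trial functions.} Variational bounds of the following kind are familiar for chains with bulk noise~\cite{BO}. Let $f$ be smooth and even in the momenta, with $Af=\sum_{n\in B}v_ng_n(x)$ and $f,\nabla f,g\in L^2(\mu)$. Put $\phi=f-\Theta$, so that $A\phi=Af+j$ and, by parity, $\av{\phi j}=0$. Pairing $(\epsilon-\cL)u_\epsilon=j$ with $\chi_E\phi$ and letting $E\to\infty$ gives
\[
\sigma_\epsilon=-\av{(g+\gamma\nabla\phi)\cdot\nabla u_\epsilon}-\epsilon\av{\phi u_\epsilon}.
\]
The last term vanishes with $\epsilon$, and $\|\nabla u_\epsilon\|^2\le\sigma_\epsilon/\gamma$. Since $g$ and $\nabla\phi$ have opposite parity, they are orthogonal, and
\begin{equation}
\sigma\le\gamma\|\nabla(f-\Theta)\|^2+\gamma^{-1}\|g\|^2 .
\label{eq:trial}
\end{equation}
For $f=\theta H$ the right side is $\gamma[(1-\theta)^2\alpha_L+\theta^2\alpha_R]$. Minimizing over $\theta$ gives $\sigma\le a_0\gamma$.

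{\bf Proof of Theorem 1.} We take the resolvent parameter to be $\gamma\epsilon$, which removes the kernel of $S$ and keeps the dependence on $\gamma$ linear. Let $\Lambda=\epsilon-S\ge\epsilon$, and define the antisymmetric operator $Y=\Lambda^{-1/2}A\Lambda^{-1/2}$ on the dense set $\Lambda^{1/2}C_c^\infty$. We have
\[
(\gamma\mp Y)\Lambda^{1/2}\phi=\Lambda^{-1/2}(\gamma\epsilon-\gamma S\mp A)\phi ,
\]
so both $\gamma\mp Y$ have dense range. The closure of $Y$ is therefore skew-adjoint, and it does not depend on $\gamma$. Since $\sigma_{\gamma\epsilon}$ is real, the spectral theorem gives
\[
\sigma_{\gamma\epsilon}=\big\langle(\Lambda^{-1/2}j)\,(\gamma-Y)^{-1}\Lambda^{-1/2}j\big\rangle
=\int_{[0,\infty)}\frac{\gamma\,d\nu_\epsilon(\lambda)}{\gamma^2+\lambda^2},
\]
with a positive measure $\nu_\epsilon$. Its mass is at most $b_0$, by Eq.~(\ref{eq:energy}) with $\gamma\to\infty$. Along a sequence $\epsilon\to0$, the $\nu_\epsilon$ converge vaguely to a measure $\nu$ of mass at most $b_0$. The integrand is continuous and vanishes as $\lambda\to\infty$, so Eq.~(\ref{eq:law}) follows for all $\gamma$. Positivity of $\sigma$ gives $\nu\ne0$. Letting $\gamma\to0$ in $\sigma/\gamma\le a_0$ excludes an atom at zero and gives $a\le a_0$.

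{\bf Proof of Theorem 2.} Assign weights $\theta_n$ to the sites, with $\theta_n=1/2$ on $F$. Form $f$ by multiplying the kinetic and on-site energy of site $n$ by $\theta_n$, and each bond energy by the weight of its endpoint nearer the center of the chain. For $n\in B$, let $n'$ be the neighbor nearer the center. Direct differentiation gives
\[
Af=-\sum_{n\in B}(\theta_{n'}-\theta_n)v_n\mathcal F_n .
\]
Adding $\sum_{n\in B}(\theta_{n'}-\theta_n)\varphi_n(x_n)$ to $f$ replaces $\mathcal F_n$ by $\mathcal F_n-\varphi_n'$. We let $\varphi_n'\in C_c^\infty$ approach the conditional mean of $\mathcal F_n$ in $L^2$. Equation~(\ref{eq:trial}) then yields
\begin{equation}
\sigma\le\sum_{n\in B}\Big[\frac\gamma{m_*}(\theta_n-{\bf 1}_{n\in L})^2+\frac{K_*}\gamma(\theta_{n'}-\theta_n)^2\Big],
\label{eq:net}
\end{equation}
which is the power dissipated in a ladder of resistors. Choose $1-\theta_n=\theta_{N+1-n}=y_n$ for $n\le N_r$, where
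\[
y_n=\frac{\cosh[(2n-1)\eta]}{2\cosh[(2N_r+1)\eta]} .
\]
Then $y_0=y_1$, $y_{N_r+1}=1/2$, and $y_{n+1}-2y_n+y_{n-1}=\gamma^2y_n/(m_*K_*)$. Summation by parts reduces the right side of Eq.~(\ref{eq:net}) to $(K_*/\gamma)(y_{N_r+1}-y_{N_r})$, which is Eq.~(\ref{eq:ladder}).

{\bf Energy bounds uniform in the friction.} We now assume (C2), and averages refer to a steady state. We claim that, for each $s\ge3$,
\begin{equation}
\av{H^s}\le C_s\qquad\text{for all }\gamma>0\text{ and }T_L,T_R\le T_+ .
\label{eq:moments}
\end{equation}
We use the high-energy rescaling of Ref.~\cite{RBT}. To obtain uniformity, we apply it to three stationarity identities $\av{\cL\phi}=0$ from which $\gamma$ drops out. The cutoffs $\chi_E$ justify these identities, because all the functions involved grow polynomially.

Suppose that $M=\av{H^s}\to\infty$ along a sequence of steady states. Lower moments are $o(M)$ by H\"older's inequality. Write $|v_B|^2=\sum_{n\in B}v_n^2$. The first identity, with $\phi_1=H^s$, reads
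\[
\av{H^{s-1}|v_B|^2}=\sum_{n\in B}T_n\av{H^{s-1}/m_n+(s-1)H^{s-2}v_n^2}=o(M).
\]
By the Cauchy-Schwarz inequality, $\mathcal E=H^{s-1/2}|v_B|$ also has mean $o(M)$.

For the second identity, define
\[
G=H-\sum_{n\in B}\frac{p_n^2}{2m_n},\qquad Z=\sum_{n\in B}p_nU_n,\qquad Q=\sum_{n\in B}v_nU_n .
\]
Then $G$ is independent of the momenta of $B$, $AG=Q$, and $SZ=-Q$. Condition (C2) gives $|x|\le CG^{1/k}$, $|U_n|\le CG^{1-1/k}$ and $|U_{nl}|\le CG^{1-2/k}$. Take $\phi_2=G^rZ+\gamma G^{r+1}/(r+1)$ with $r=s-2+2/k$. The terms containing $\gamma$ cancel, leaving
\[
\cL\phi_2=-G^r\sum_{n\in B}U_n^2+G^r\sum_{n\in B}\sum_lp_nv_lU_{nl}+rG^{r-1}QZ .
\]
The last two terms are $O(\mathcal E)$. Hence $\av{G^rU_n^2}=o(M)$ for $n\in B$.

Now weight the steady state by $G^s/M$, and take the distribution of the bounded variable $y=(G^{-1/k}x,\,G^{-1/2}p_F)$. Its total mass tends to one, since $H^s-G^s=O(\mathcal E)$. A subsequence therefore converges to a compactly supported probability measure $\pi$. Bounded values of $G$ carry vanishing weight, so $U^\xi$ with $\xi=G^{1/k}$ can be replaced by $U^\infty$ in the limit. On the support of $\pi$, the potential $U^\infty$ and the kinetic energy of $F$ thus sum to one. Also, $G^rU_n^2=G^s(U^\xi_n)^2$, with $U^\xi_n$ evaluated at the rescaled position. The second identity therefore shows that $U_n^\infty=0$ on this support for all $n\in B$.

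For the third identity, take $\phi_3=G^{s-1/2+1/k}\psi(y)$ with any smooth $\psi$. Let $X^\xi=\sum_{n\in F}(v_n\partial_{x_n}-U^\xi_n\partial_{p_n})$, which generates the motion with $B$ clamped. Since $S\phi_3=0$,
\[
\cL\phi_3=G^s(X^\xi\psi)(y)+\sum_{n\in B}v_n\partial_{x_n}\phi_3=G^s(X^\xi\psi)(y)+O(\mathcal E).
\]
Thus $\int X^\infty\psi\,d\pi=0$ for all $\psi$. The field $X^\infty$ is locally Lipschitz, so its flow preserves $\pi$ and the support of $\pi$. On an orbit in this support, the clamped sites feel no force. The orbit is therefore a trajectory of the unclamped lattice in the potential $U^\infty$, with unit energy and with $B$ at rest. This contradicts (C2) and proves Eq.~(\ref{eq:moments}).

The same argument gives existence. Fix $\gamma$, start the process at the origin, and average its law over time with weight $\epsilon e^{-\epsilon t}$. The moments of this average are finite, because $\cL H^s\le CH^{s-1}$, and it satisfies $\av{\cL\phi}=\epsilon[\av\phi-\phi(0)]$. As $\phi_1,\phi_2,\phi_3$ are $O(H^s)$, the three identities change only by $O(\epsilon M)$. The moments therefore remain bounded as $\epsilon\to0$, and any weak limit point is a steady state.

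{\bf Entropy production.} By H\"ormander's theorem, a steady state has a smooth density $\rho$. For $n\in B$, define on $\{\rho>0\}$
\[
h_n=v_n+T_n\partial_{p_n}\ln\rho,\qquad I_n=\av{(\partial_{p_n}\ln\rho)^2}.
\]
The stationary Fokker-Planck equation $\cL^*\rho=0$ becomes
\begin{equation}
A\rho=\gamma\nabla\cdot(\rho h).
\label{eq:FP}
\end{equation}
The following truncation gives the usual entropy balance as an inequality, with no assumption on the tails of $\ln\rho$. Let $\Phi(0)=\Phi'(0)=0$, with $\Phi''\in C_c^\infty(0,\infty)$ and $0\le\Phi''(z)\le1/z$. The chain rule gives
\[
\gamma^{-1}\cL^*\Phi(\rho)=\Phi''(\rho)\sum_{n\in B}T_n(\partial_{p_n}\rho)^2-(\alpha_L+\alpha_R)[\rho\Phi'(\rho)-\Phi(\rho)].
\]
Integrate against $\chi_E$. The left side tends to zero as $E\to\infty$, since $\Phi(\rho)\le C\rho$, and the last bracket lies between $0$ and $\rho$. Letting $\Phi''(z)$ increase to $1/z$, we obtain
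\begin{equation}
\sum_{n\in B}T_nI_n\le\alpha_L+\alpha_R .
\label{eq:fisher}
\end{equation}
Since $\av{h_n^2}=\av{v_n^2}-2T_n/m_n+T_n^2I_n$, Eqs.~(\ref{eq:J}) and (\ref{eq:fisher}) yield, with $\Delta T=T_L-T_R$,
\begin{equation}
\gamma\sum_{n\in B}\frac{\av{h_n^2}}{T_n}\le\frac{J\Delta T}{T_LT_R}.
\label{eq:entropy}
\end{equation}
In particular, $J\ge0$.

{\bf Proof of Theorem 3.} For the lower bound, let $f=\rho\,e^{H/T_L}$. Then, for $n\in B$,
\[
Af=\gamma e^{H/T_L}\nabla\cdot(\rho h),\qquad
\partial_{p_n}f=e^{H/T_L}\rho\Big[\frac{h_n}{T_n}-\Big(\frac1{T_n}-\frac1{T_L}\Big)v_n\Big].
\]
The term in $v_n$ is absent for $n\in L$. For each $l\in R$, apply Eq.~(\ref{eq:bracket}) with $\partial=\partial_{p_l}$ to $f$, on a ball containing the support of $\chi_E$. Integrate against $\chi_Ev_le^{-H/T_L}$ and move all derivatives off $\rho h$. This gives
\[
\Delta T\sum_{l\in R}\av{\chi_Ev_l^2}\le C_E(1+\gamma)\av{|h|^2}^{1/2},
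\]
with $C_E$ independent of $\gamma$ and uniform for temperatures in $[T_-,T_+]$. By Eq.~(\ref{eq:J}), $\sum_{l\in R}\av{v_l^2}\ge\alpha_RT_-$. By Eq.~(\ref{eq:moments}), we can fix $E$, independently of $\gamma$, so that the cutoff removes at most $\alpha_RT_-/2$. Squaring and using Eq.~(\ref{eq:entropy}) gives $\Delta T\le C(1+\gamma)^2J/\gamma$, which is the lower bound.

The upper bounds are Cauchy-Schwarz estimates in the spirit of Refs.~\cite{SST,DS}. Since $U_n$ does not depend on the momenta, $J=\sum_{n\in L}\av{h_nU_n}$. Equation~(\ref{eq:entropy}) then gives
\[
J\le\frac{\Delta T}{\gamma T_R}\sum_{n\in L}\av{U_n^2},
\]
and the sum is bounded uniformly in $\gamma$ by Eq.~(\ref{eq:moments}). Next, define $\tau_L=\alpha_L^{-1}\sum_{n\in L}\av{v_n^2}=T_L-J/(\gamma\alpha_L)$, and likewise $\tau_R=T_R+J/(\gamma\alpha_R)$. From $\av{v_n\partial_{p_n}\ln\rho}=-1/m_n$ we get $\sum_{n\in L}I_n\ge\alpha_L/\tau_L$, and similarly for $R$. Equation~(\ref{eq:fisher}) now reads $J(1/\tau_L-1/\tau_R)\le0$. Hence $\tau_L\ge\tau_R$, which is $J\le a_0\gamma\Delta T$.

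It remains to identify the linear response. Fix $\gamma$, let $T_R=1$ and $T_L=1+\delta$, and put $f_\delta=\rho/(\delta\mu)$. The bounds just proved give $\av{|h|^2}\le C\delta^2$. Thus
\[
\partial_{p_n}f_\delta=\frac{\rho}{\mu T_n}\Big(\frac{h_n}\delta+\partial_{p_n}\Theta\Big)\quad(n\in B),
\qquad
Af_\delta=\frac\gamma\mu\nabla\cdot\frac{\rho h}\delta
\]
are bounded as distributions. By Eq.~(\ref{eq:bracket}), every sequence $\delta\to0$ has a subsequence along which $f_\delta$, minus constants, converges to a distribution $\Theta+\tilde u$. Together with Eq.~(\ref{eq:moments}), this forces $\rho\to\mu$ weakly. The two displayed relations then give $\rho h/\delta\to\mu\nabla\tilde u$ and $(A-\gamma S)\tilde u=j$. The function $\tilde u$ is smooth, and $\|\nabla\tilde u\|<\infty$ by the bound on $h$. Hence $u(x,p)=-\tilde u(x,-p)$ solves $-\cL u=j$. With Eq.~(\ref{eq:moments}) controlling the tails,
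\[
J/\delta=\sum_{n\in L}\av{U_nh_n}/\delta\;\longrightarrow\;\sum_{n\in L}\av{U_n\partial_{p_n}u}_\mu .
\]
Equation~(\ref{eq:arctan}) also holds for $w=u_\epsilon-c_\epsilon-u$, as one sees by pairing with $\chi_E\arctan w$ and letting $E\to\infty$. As before, $\nabla u_\epsilon\to\nabla u$ weakly. By Eq.~(\ref{eq:energy}), the limit of $J/\delta$ is $\sigma$.

{\bf Harmonic examples.} For the pair of sites, let $x_\pm=(x_1\pm x_2)/\sqrt2$, so that $J=K\av{x_-v_+}$. Stationarity of $x_+x_-$, $x_\pm v_\mp$ and $v_+v_-$ gives
\[
\gamma J=K^2\av{x_+x_-},\qquad m\av{v_+v_-}=(D+K)\av{x_+x_-},\qquad
\gamma\Delta T/m=2J+2\gamma\av{v_+v_-}.
\]
Solving for $J/\Delta T$, which equals $\sigma$ by Theorem 3, gives Eq.~(\ref{eq:dimer}).

For the disordered chain, let $\psi_q$ be the orthonormal modes and $E_q$ their energies. Put $w_q^{L}=m^{-1}\sum_{n\in L}\psi_q(n)^2$, and likewise $w_q^R$. As in Ref.~\cite{BH}, we use the conserved mode energies, taking $f=\sum_q\theta_qE_q$ in Eq.~(\ref{eq:trial}). Here $g=0$, and minimizing over the $\theta_q$ gives
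\[
\frac\sigma\gamma\le\sum_q\frac{w_q^Lw_q^R}{w_q^L+w_q^R}
\le\frac12\sum_q\sqrt{w_q^Lw_q^R}
\le\frac1{2m}\sum_{n\in L}\sum_{l\in R}\sum_q|\psi_q(n)\psi_q(l)| .
\]
The first sum is the known weak-friction expression~\cite{MI,C18}. The stiffness matrix is a one-dimensional Anderson Hamiltonian whose disorder has a bounded, compactly supported density. For such a matrix, the Kunz-Souillard theorem~\cite{KS} states that the disorder average of $\sum_q|\psi_q(n)\psi_q(l)|$ is at most $Ce^{-c'|n-l|}$, uniformly in $N$. Summing over $n$ and $l$ gives the first bound in Eq.~(\ref{eq:dis}). The second follows from Theorem 2 and the monotonicity of $\gamma\sigma$, because ${\rm Var}(x_{n'}|x_n)\le T/K$ implies $K_*\le K$.

\end{document}
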